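\documentclass[preprint,pra,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Classification of peakons, pseudo-peakons and solitary waves of higher order $b$-family equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study travelling waves of the $J$-th $b$-family equation $m_t+vm_x+bv_xm=0$, $m=(1-\partial_x^2)^Jv$, for all $J\geq2$ and all real $b$. On the basis of computer algebra for $J\leq14$, Zhu, Yao, Kong and Lou made three conjectures on its polynomial-exponential solutions. We decide all three for every $J$. Outside an explicit finite set of resonant values of $b$, their ansatz contains exactly $J$ solutions of each nonzero speed when singular terms are multiplied by the symmetric product of distributions. We give these solutions in closed form and determine which are weak solutions in the usual sense. The $b$-independent peakon conjecture holds for the symmetric product, with corrected coefficients, but the peakon is a weak solution only for $(J,b)=(2,5/3)$. The pseudo-peakon conjecture holds only for $(J,b)=(3,3/2)$, and the $b$-dependent peakon conjecture is false. We then remove the ansatz. For $b\geq J+\frac12$ there are, up to translation, exactly $\lceil J/2\rceil$ solitary waves in $H^J(\R)$ of each nonzero speed. The threshold is sharp: for every smaller $b$, with at most $\lfloor J/2\rfloor$ exceptions, there is a continuum of solitary waves.
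\end{abstract}

\maketitle

\section{Introduction}

The $b$-family
\begin{equation}
m_t+vm_x+bv_xm=0,\qquad m=(1-\partial_x^2)v,
\end{equation}
describes a momentum density that is transported and stretched by the velocity it generates. Each member has the peakon solution $c\,\e^{-|x-ct|}$.

Camassa and Holm \cite{CH} found the peakon for $b=2$. Degasperis and Procesi \cite{DP} singled out the second integrable case $b=3$, and Holm and Staley \cite{HS} studied the whole family. Lenells \cite{Lenells} classified the weak travelling waves of the two integrable equations, using a reduction to a first order ordinary differential equation.

Less is known when $1-\partial_x^2$ is replaced by an operator of higher order. The Green function of the operator always gives a travelling wave, called a pulson \cite{FH,HS,HH}. Coclite, Holden and Karlsen \cite{CHK} and McLachlan and Zhang \cite{MZ} studied the Cauchy problem for higher order Camassa-Holm equations. Liu and Qiao \cite{LQ} and Reyes, Zhu and Qiao \cite{RZQ} found pseudo-peakons, which are smoother than peakons, in fifth order models. Momenta containing derivatives of the Dirac mass occur as jet particles in image registration and in regularized fluid models \cite{SNDP,CHJM}.

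This paper concerns the $J$-th $b$-family ($J$-bF) equation
\begin{equation}
m_t+vm_x+bv_xm=0,\qquad m=Lv,\qquad L=(1-\partial_x^2)^J. \label{JbF}
\end{equation}
Zhu, Yao, Kong and Lou \cite{ZYKL} sought solutions of the form
\begin{equation}
v=c\sum_{i=0}^{J-1}a_i|\xi|^i\,\e^{-|\xi|},\qquad \xi=x-ct, \label{ansatz}
\end{equation}
and made three conjectures.
\begin{enumerate}
\item[(C1)] For $J\geq3$, every function \eqref{ansatz} with $a_0=a_1=1$ is a solution for all $b$.
\item[(C2)] There is a $b$-independent peakon with $1=a_0>a_1>\dots>a_{J-1}>0$.
\item[(C3)] For $J\geq3$ there are real $b$-dependent peakons with $a_0\neq1$, one for odd $J$ and two for even $J$.
\end{enumerate}
Their evidence consists of MAPLE calculations for $J\leq14$ or $J\leq9$, which use the built-in higher derivatives of the sign function. We know of no proof or disproof of these conjectures, and of no classification of the solitary waves of \eqref{JbF} for any $J\geq2$. The reduction used for $J=1$ is not available at higher order.

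Section II states our results. Section III classifies the solutions \eqref{ansatz} and decides the conjectures, and Section IV writes out the cases $J=2,3,4,5$. Sections V and VI treat arbitrary solitary waves for $b\geq J+\frac12$ and $b<J+\frac12$, respectively. Section VII contains a summary and the remaining questions.

\section{Theorems}

Throughout, $J\geq2$, $b\in\R$ and $c\neq0$. Functions are real, and a prime or $\partial$ denotes $d/d\xi$. The travelling wave equation is
\begin{equation}
(v-c)m'+bv'm=0. \label{TW}
\end{equation}
For \eqref{ansatz}, $m$ contains derivatives of the Dirac mass, so we must first say what \eqref{TW} means.

Put $\ell(\lambda)=(1-\lambda^2)^J$ and define polynomials $P_k$ by
\begin{equation}
\tfrac12\big[(\lambda_1+b\lambda_2)\ell(\lambda_1)+(\lambda_2+b\lambda_1)\ell(\lambda_2)\big]
=(\lambda_1+\lambda_2)\sum_{k=0}^JP_k(\lambda_1+\lambda_2)(\lambda_1\lambda_2)^k. \label{symbol}
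\end{equation}
The left side is symmetric, odd and of degree at most $2J+1$. Hence the $P_k$ exist, are even, and have degree at most $2(J-k)$. Setting $\lambda_2=0$, and differentiating in $\lambda_2$ at $\lambda_2=-\lambda_1$, gives respectively
\begin{equation}
P_0=\tfrac12(\ell+b),\qquad P_k(0)=\frac12\binom Jk\big[2k+1-(2k-1)b\big]. \label{Pk}
\end{equation}
The constant $P_J$ vanishes exactly at $b=b_*=(2J+1)/(2J-1)$. Let
\[
n=J\quad\text{if } b\neq b_*,\qquad n=J-1\quad\text{if } b=b_*.
\]
In both cases $P_n(0)\neq0$. The left side of \eqref{symbol} is the symbol of $vm'+bv'm$. Thus, for smooth $v$,
\begin{equation}
(v-c)m'+bv'm=F(v)',\qquad F(v)=-cLv+\sum_{k=0}^nP_k(\partial)\big(v^{(k)}\big)^2. \label{F}
\end{equation}

\noindent\textbf{Definition 1.} A function $v\in H^n_\loc(\R)$ is a \emph{weak solution} if $F(v)'=0$ in distributions. A \emph{solitary wave} is a nonzero weak solution in $H^n(\R)$.

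For $J=1$ this is the usual weak formulation of the $b$-family. Peakons do not belong to $H^2$, so we also use a wider notion for \eqref{ansatz}. Suppose that near $\xi=0$ we have $v=v_\pm$ for $\pm\xi>0$, where $v_\pm$ are entire solutions of $Lv_\pm=0$. Write
\begin{equation}
v=\bar v+\tilde v\sgn\xi,\qquad \bar v=\tfrac12(v_++v_-),\quad \tilde v=\tfrac12(v_+-v_-). \label{split}
\end{equation}
The \emph{symmetric product} is commutative, is bilinear over smooth functions, and obeys $\sgn^2=1$, $\sgn\cdot\delta^{(k)}=0$ and $\delta^{(j)}\cdot\delta^{(k)}=0$. It is the symmetric part of Fuchssteiner's product \cite{Fuchs}, and it satisfies the Leibniz rule. It turns \eqref{TW} into the following condition.

\noindent\textbf{Definition 2.} A function \eqref{ansatz} is a \emph{generalized solution} if
\begin{equation}
S(v):=(\bar v-c)m'+b\bar v'm=0. \label{S}
\end{equation}

As in \cite{ZYKL}, the \emph{order} of a nonzero profile \eqref{ansatz} is the order of its first discontinuous derivative. A peakon has order one. The Green function of $L$, with Fourier transform $(1+k^2)^{-J}$, is
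\begin{equation}
G(\xi)=\e^{-|\xi|}\sum_{k=0}^{J-1}2^{k+1-2J}\binom{2J-2-k}{J-1}\frac{|\xi|^k}{k!}. \label{G}
\end{equation}
With $(a)_j=a(a+1)\cdots(a+j-1)$, define for $0\leq r\leq J-1$
\begin{equation}
\phi_r=\frac{(\frac32)_r\,(J-r-\frac12)_r}{r!\,(J-r)_r}\sum_{j=0}^r\frac{(-r)_j\,(r+\frac32-J)_j}{(\frac32)_j\,j!}\,\frac{G^{(2j)}}{G(0)}. \label{phi}
\end{equation}
The first profile, $\phi_0=G/G(0)$, is the known pulson.

\medskip
\noindent\textbf{Theorem 1.} \textit{(Peakons and pseudo-peakons.)} Every nonzero profile \eqref{ansatz} has order $2(J-r)-1$ for some $0\leq r\leq J-1$. For each such $r$ the following hold.
\begin{enumerate}
\item[(i)] The profile $c\phi_r$ has this order and is a generalized solution for every $b$.
\item[(ii)] Every generalized solution of this order has $a_0=1$. It equals $c\phi_r$ unless
\begin{equation}
b=\frac{2r+1}{2s}\quad\text{for an integer } s,\ 1\leq s\leq r. \label{res}
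\end{equation}
\item[(iii)] If \eqref{res} holds, a one-parameter family of generalized solutions of this order branches from $c\phi_{s-1}$.
\item[(iv)] A profile of this order is a weak solution if and only if it is a generalized solution and either $2r\leq J-1$, or $2r=J$ and $b=b_*$.
\end{enumerate}

No integer $b$ satisfies \eqref{res}. In particular, for the higher order Camassa-Holm and Degasperis-Procesi equations the ansatz contains exactly $J$ nonzero generalized solutions, of which $\lceil J/2\rceil$ are weak solutions.

\medskip
\noindent\textbf{Corollary.} \textit{(The three conjectures.)}
\begin{enumerate}
\item[(a)] Let $J\geq3$. In either sense, all the profiles in (C1) are solutions if and only if $J=3$ and $b=\frac32$.
\item[(b)] Conjecture (C2) holds for every $J$ in the generalized sense. The $b$-independent peakon is unique, and it is
\begin{equation}
v=2c\int_{|\xi|}^\infty G(y)\,dy,\qquad a_i=\frac1{i!}\sum_{k=i}^{J-1}2^{k+2-2J}\binom{2J-2-k}{J-1}. \label{peakon}
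\end{equation}
It is a weak solution if and only if $J=2$ and $b=\frac53$.
\item[(c)] In either sense, the peakons of (C3) exist for no $J$ and no $b$.
\end{enumerate}

The next two theorems make no assumption on the form of the wave.

\medskip
\noindent\textbf{Theorem 2.} \textit{(All solitary waves for $b\geq J+\frac12$.)} If $b\geq J+\frac12$, the solitary waves of speed $c$ are exactly
\[
v=c\,\phi_r(\xi-q),\qquad q\in\R,\quad 0\leq 2r\leq J-1 .
\]
Each has a single critical point.

\medskip
\noindent\textbf{Theorem 3.} \textit{(Sharpness.)} Let $b<J+\frac12$, and suppose that $2b$ is not an odd integer in $(J,2J)$. Then there is a continuum of even solitary waves of speed $c$ in $H^J(\R)$, no two of which are translates of each other.

\section{Peakon and pseudo-peakon solutions of the $(2J+1)$th order $b$ family}

We begin with a local calculation that does not require $v$ to be even.

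\medskip
\noindent\textbf{Lemma 1.} Let $v$ have the form \eqref{split} near $0$, with $m=\sum_{k\leq K}m_k\delta^{(k)}$ and $m_K\neq0$. Write $\bar v-c=\omega\xi^p+O(\xi^{p+1})$ with $\omega\neq0$.
\begin{enumerate}
\item[(a)] If $v\in H^n_\loc$, then $F(v)'=S(v)$ near $0$.
\item[(b)] If $p\geq K+2$, then $S(v)=0$. If $p\leq K+1$ and $S(v)=0$, then $bp=K+1$.
\end{enumerate}

\begin{proof}
Let $N(f,g)=\partial\sum_{k\leq n}P_k(\partial)(f^{(k)}g^{(k)})$, so that $F(v)'=-cm'+N(v,v)$. If $f$ is smooth and $g\in H^n_\loc$, then \eqref{symbol} and approximation of $g$ give
\[
2N(f,g)=f(Lg)'+bf'Lg+g(Lf)'+bg'Lf .
\]
Take $g=\tilde v\sgn\xi$. Since $g\in H^n_\loc$, we have $g^{(k)}=\tilde v^{(k)}\sgn\xi$ for $k\leq n$, and hence $N(g,g)=N(\tilde v,\tilde v)$. This term and $N(\bar v,\bar v)$ vanish because $L\tilde v=L\bar v=0$. The remaining term is $2N(\bar v,g)=\bar vm'+b\bar v'm$, which proves (a).

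For (b), recall that
\begin{equation}
\xi^i\delta^{(k)}=(-1)^i\frac{k!}{(k-i)!}\,\delta^{(k-i)}\quad(i\leq k),\qquad \xi^i\delta^{(k)}=0\quad(i>k). \label{rule}
\end{equation}
If $p\geq K+2$, both terms of $S(v)$ vanish. Otherwise $S(v)$ has order at most $K+1-p$, and the coefficient of $\delta^{(K+1-p)}$ is
\begin{equation}
(-1)^p\,\omega\, m_K\frac{K!}{(K+1-p)!}\,(K+1-bp). \label{top}
\end{equation}
This proves (b).
\end{proof}

The profiles \eqref{ansatz} form a space of dimension $J$. Since $G\in C^{2J-2}$, this space contains $G,G'',\dots,G^{(2J-2)}$. These functions are a basis, because $LG^{(2j)}=\delta^{(2j)}$. Thus every nonzero profile has
\begin{equation}
m=\sum_{j=0}^r\mu_j\delta^{(2j)},\qquad \mu_r\neq0,\quad 0\leq r\leq J-1. \label{mr}
\end{equation}
Its order is $2(J-r)-1$, and it lies in $H^n$ exactly when $n\leq2(J-r)-1$. The function $\bar v$ is even, with $\bar v^{(2l)}(0)=v^{(2l)}(0^+)$. The last coefficient in \eqref{phi} is nonzero, so $\phi_r$ has order $2(J-r)-1$.

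\medskip
\noindent\textbf{Lemma 2.} The function $\bar\phi_r-1$ vanishes at $0$ to order exactly $2r+2$.

\begin{proof}
The Fourier transform shows that $\xi G''-2(J-1)G'-\xi G=0$. Differentiating $2j+1$ times at $0^+$ gives
\[
(2j+3-2J)\,G^{(2j+2)}(0^+)=(2j+1)\,G^{(2j)}(0^+).
\]
Hence $G^{(2j)}(0^+)=G(0)(\frac12)_j/(\alpha)_j$ for all $j\geq0$, where $\alpha=\frac32-J$. The Pfaff-Saalsch\"utz formula \cite[Theorem 2.2.6]{AAR} states that
\[
\sum_{j=0}^r\frac{(-r)_j(A)_j(B)_j}{j!\,(C)_j(1+A+B-C-r)_j}=\frac{(C-A)_r(C-B)_r}{(C)_r(C-A-B)_r}.
\]
Differentiate \eqref{phi} $2l$ times, use $(a)_{l+j}=(a)_l(a+l)_j$, and take $A=r+\alpha$, $B=l+\frac12$, $C=\frac32$. The result is
\[
\phi_r^{(2l)}(0^+)=\frac{(\frac12)_l}{(\alpha)_l}\,\frac{(1-l)_r}{r!}\,\frac{(J-r-\frac12)_r}{(J-r-l-\frac12)_r}.
\]
This equals $1$ for $l=0$, vanishes for $1\leq l\leq r$, and is nonzero for $l=r+1$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
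Part (i) follows from Lemma 2 and Lemma 1(b), with $K=2r$ and $p=2r+2$. Part (iv) follows from Lemma 1(a) and the condition $n\leq2(J-r)-1$.

For (ii), let $S(v)=0$ with $m$ as in \eqref{mr}. Since $\bar v$ is even, $p=2s$ is even. Lemma 1(b) excludes $s=0$, so $a_0=1$. If $1\leq s\leq r$, it gives \eqref{res}. If $s>r$, write $v=c\sum_{j\leq r}\lambda_j\phi_j$. The value at $0$ gives $\sum\lambda_j=1$. By Lemma 2, the coefficients of $\xi^2,\xi^4,\dots,\xi^{2r}$ in $\bar v$ give successively $\lambda_0=\dots=\lambda_{r-1}=0$. Thus $v=c\phi_r$.

For (iii), consider $v=c\sum_{j=s-1}^r\lambda_j\phi_j$ with $\sum\lambda_j=1$. The coefficients $\mu_s,\dots,\mu_r$ of $m$ are affine coordinates on this set, with origin at $c\phi_{s-1}$. Here $\bar v-c=\omega\xi^{2s}+O(\xi^{2s+2})$, and $\omega\neq0$ at the origin. By \eqref{rule}, the terms of $m$ with $j<s$ do not contribute to $S(v)$. Using $2sb=2r+1$ in \eqref{top}, we find
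\[
S(v)=\sum_{j=s}^rE_j\,\delta^{(2j+1-2s)},\qquad
E_j=\frac{2(j-r)\,(2j)!}{(2j+1-2s)!}\,\omega\mu_j+\sum_{i>j}e_{ji}\mu_i ,
\]
where $\omega$ and the $e_{ji}$ are affine functions of the coordinates. Thus $E_r\equiv0$. At the origin, the Jacobian of $(E_s,\dots,E_{r-1})$ with respect to $(\mu_s,\dots,\mu_{r-1})$ is triangular and invertible. The implicit function theorem gives a curve of solutions parametrized by small $\mu_r$; when $s=r$ there is no equation to solve. For $\mu_r\neq0$ these solutions have order $2(J-r)-1$.
\end{proof}

\begin{proof}[Proof of the Corollary]
The profiles in (C1) are $c\sum_{j\leq J-2}\lambda_j\phi_j$ with $\sum\lambda_j=1$. Suppose that all are solutions. Theorem 1(ii) with $r=1$ gives $b=\frac32$. If $J\geq4$, the case $r=2$ also gives $b\in\{\frac52,\frac54\}$, a contradiction. Conversely, if $r\leq1$ and $a_0=1$, then \eqref{rule} gives
\begin{equation}
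S(v)=(3-2b)\,\mu_1\,\bar v''(0)\,\delta'. \label{r1}
\end{equation}
For $J=3$ the profiles in (C1) have $r\leq1$ and lie in $H^3$, so they are weak solutions when $b=\frac32$. This proves (a).

The function $f=2\int_{|\xi|}^\infty G$ satisfies $f(0)=1$, $f'(0^+)\neq0$, and
\[
f^{(2l)}(0^+)=-2G^{(2l-1)}(0)=0,\qquad 1\leq l\leq J-1.
\]
By Lemma 1(b), $cf$ is a generalized peakon for all $b$. Theorem 1(ii) at a nonresonant $b$ gives $f=\phi_{J-1}$ and uniqueness. Integrating \eqref{G} gives the coefficients in \eqref{peakon}. The numbers $i!\,a_i$ are positive and strictly decreasing from $a_0=1$, which implies the inequalities in (C2). Theorem 1(iv) with $r=J-1$ completes (b). Part (c) follows from $a_0=1$.
\end{proof}

The restriction $v\in H^n$ in Definition 1 cannot be avoided by smoothing the crest.

\medskip
\noindent\textbf{Proposition.} Let $v\notin H^n$ have the form \eqref{ansatz}. Let $u_i$ be smooth functions that converge to $v$ in $L^2_\loc(\R)$ and are bounded in $H^n_\loc(\R\setminus\{0\})$. Then the residuals $(u_i-c)(Lu_i)'+bu_i'Lu_i$ are unbounded as distributions.

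\begin{proof}
Choose a test function $\varphi$ equal to $-\xi$ near $[-1,1]$. By \eqref{F},
\[
\langle F(u_i)',\varphi\rangle=\sum_{k\leq n}P_k(0)\int_{-1}^1\big(u_i^{(k)}\big)^2d\xi+O(1).
\]
On $(-1,1)$ we have $\|u^{(k)}\|_2^2\leq\eta\|u^{(n)}\|_2^2+C_\eta\|u\|_2^2$ for $k<n$ and every $\eta>0$. Since $P_n(0)\neq0$, a bounded residual would bound $u_i$ in $H^n(-1,1)$. This would give $v\in H^n$.
\end{proof}

The map $F$ is continuous from $H^n_\loc$ to distributions. Therefore the mollifications of a profile \eqref{ansatz} have residual tending to zero exactly when the profile is a weak solution.

\section{Fifth, seventh, ninth and eleventh order $b$ families}

Table \ref{tab} lists the profiles \eqref{phi} for $J=2,3,4,5$. The two profiles for $J=2$ agree with \cite{ZYKL}. For $J=3,4,5$ the peakon coefficients differ from those reported there.

\begin{table}[h]
\caption{The $b$-independent solutions, with $z=|\xi|$.}\label{tab}
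\begin{tabular}{ccclc}
\hline
$J$ & $r$ & order & $\e^{z}\phi_r$ & weak solution for\\
\hline
2&0&3&$1+z$&all $b$\\
 &1&1&$1+\frac12z$&$b=\frac53$\\
\hline
3&0&5&$1+z+\frac13z^2$&all $b$\\
 &1&3&$1+z+\frac12z^2$&all $b$\\
 &2&1&$1+\frac58z+\frac18z^2$&no $b$\\
\hline
4&0&7&$1+z+\frac25z^2+\frac1{15}z^3$&all $b$\\
 &1&5&$1+z+\frac12z^2+\frac16z^3$&all $b$\\
 &2&3&$1+z+\frac12z^2+\frac18z^3$&$b=\frac97$\\
 &3&1&$1+\frac{11}{16}z+\frac3{16}z^2+\frac1{48}z^3$&no $b$\\
\hline
5&0&9&$1+z+\frac37z^2+\frac2{21}z^3+\frac1{105}z^4$&all $b$\\
 &1&7&$1+z+\frac12z^2+\frac16z^3+\frac1{30}z^4$&all $b$\\
 &2&5&$1+z+\frac12z^2+\frac16z^3+\frac1{24}z^4$&all $b$\\
 &3&3&$1+z+\frac12z^2+\frac7{48}z^3+\frac1{48}z^4$&no $b$\\
 &4&1&$1+\frac{93}{128}z+\frac{29}{128}z^2+\frac7{192}z^3+\frac1{384}z^4$&no $b$\\
\hline
\end{tabular}
\end{table}

For $J=3$, the profile $v=c(1+|\xi|+a\xi^2)\e^{-|\xi|}$ has $\mu_1=4c(3a-1)$ and $v''(0)=c(2a-1)$. By \eqref{r1},
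\[
F(v)'=4c^2(3-2b)(2a-1)(3a-1)\,\delta'.
\]

For $J=4$, the family in (C1) contains
\[
v=c\big(1+|\xi|+a\xi^2+(a-\tfrac13)|\xi|^3\big)\e^{-|\xi|}.
\]
This function is of class $C^4$, and $m=\mu_0\delta+16c(5a-2)\delta''$. Both products in \eqref{TW} are therefore defined in classical distribution theory, and
\[
(v-c)m'+bv'm=16c^2(3-2b)(2a-1)(5a-2)\,\delta'.
\]
Thus the failure of (C1) does not depend on a convention for singular products. The constraint equations displayed in \cite{ZYKL} hold whenever $v-c$ and $v'$ vanish at the crest. They omit the contributions of $\xi^2\delta'''=6\delta'$ and $\xi\delta''=-2\delta'$.

\section{Solitary waves for $b\geq J+\frac12$}

Here $n=J$. Let $v$ be a solitary wave, and put $w=v-c$ and $Z=\{w=0\}$. Since $v\in C^{J-1}$ tends to zero at infinity, $Z$ is compact. The constant $F(v)$ belongs to $H^{-2J}(\R)$, so it is zero. By \eqref{Pk}, this reads
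\begin{equation}
\tfrac12L(w^2)+\tfrac12(bv^2-c^2)+\sum_{k=1}^JP_k(\partial)\big(w^{(k)}\big)^2=0. \label{F0}
\end{equation}
For $f\in H^J(\R)$ we have
\begin{equation}
\langle m,f\rangle=\sum_{k=0}^J\binom Jk\int v^{(k)}f^{(k)}\,d\xi. \label{pair}
\end{equation}
We show in turn that $m$ is supported in $Z$, that $Z$ is finite, and that $m$ is supported at one point.

\medskip
\noindent\textbf{Lemma 3.} The momentum $m$ vanishes outside $Z$.

\begin{proof}
Suppose that $v\in H^s_\loc(\R\setminus Z)$ for an integer $s\geq J$. On that set, $(w^{(k)})^2\in H^{s-k}_\loc$ if $k<s$, and $(w^{(J)})^2\in L^1_\loc\subset H^{-1}_\loc$. Since $\deg P_k\leq2(J-k)$ and $J\geq2$, equation \eqref{F0} gives $L(w^2)\in H^{s+1-2J}_\loc$. Hence $w^2$, and therefore $w$, lies in $H^{s+1}_\loc(\R\setminus Z)$. By induction $v$ is smooth outside $Z$. Equation \eqref{TW} now gives $m=A|w|^{-b}$ on each component of $\R\setminus Z$, with a constant $A$.

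On an unbounded component, $m\to A|c|^{-b}$ at infinity. Since $m\in H^{-J}(\R)$, we get $A=0$. For a bounded component, translate its left endpoint to $0$, so that $|w|\leq C\xi$. Apply \eqref{pair} to $\varphi(\xi/\ep)$, where $\varphi\in C_c^\infty(1,2)$ is nonnegative and nonzero. As $\ep\to0$,
\[
|A|\,\ep^{1-b}\leq C\ep^{\frac12-J}\|v\|_{H^J(\ep,2\ep)}=o\big(\ep^{\frac12-J}\big).
\]
Since $b\geq J+\frac12$, again $A=0$.
\end{proof}

Let $q\in\operatorname{supp}m$ be an isolated point of $Z$. Near $q$, the distribution $m$ is supported at $q$ and has some order $K_q$. We have $K_q\leq J-1$ because $m\in H^{-J}$. As $b>J$, no integer $p\geq0$ satisfies $bp=K_q+1$. Lemma 1 therefore gives
\begin{equation}
w^{(k)}(q^+)+w^{(k)}(q^-)=0,\qquad 0\leq k\leq K_q+1. \label{flat}
\end{equation}
In particular, $w^{(k)}(q)=0$ for $k\leq K_q$.

The next proof uses a weighted positivity identity, of the kind used by Maz'ya \cite{Mazya} for boundary regularity.

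\medskip
\noindent\textbf{Lemma 4.} The set $Z$ is finite.

\begin{proof}
Let $Z'$ be the set of accumulation points of $Z$, and suppose that it is nonempty. By Rolle's theorem, $w^{(k)}=0$ on $Z'$ for $k\leq J-1$. After a translation and possibly a reflection, $Z$ accumulates at $0$ from the right. Then
\begin{equation}
|w^{(k)}(\xi)|\leq C\xi^{J-k-\frac12},\qquad 0<\xi<2,\quad k\leq J-1. \label{small}
\end{equation}
Let $\theta$ be smooth, equal to $1$ for $\xi\leq1$ and to $0$ for $\xi\geq2$. For $\eta>0$, put $f_\eta=\theta w/(\xi+\eta)$ for $\xi>0$, and $f_\eta=0$ otherwise. Then $f_\eta\in H^J(\R)$.

We claim that $\langle m,f_\eta\rangle=0$. The derivatives of $f_\eta$ up to order $J-1$ vanish on $Z'$, and $f_\eta^{(J)}=0$ almost everywhere on $Z'$. Thus $f_\eta$ is the orthogonal sum in $H^J$ of its restrictions to the components $I$ of $\R\setminus Z'$. Each restriction belongs to $H^J_0(I)$. By Hardy's inequality it is an $H^J$ limit of functions $\chi f_\eta$ with $\chi\in C_c^\infty(I)$. The support of $\chi$ contains only finitely many points of $Z$, so $\langle m,\chi f_\eta\rangle=0$ by Lemma 3 and \eqref{flat}. This proves the claim.

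By \eqref{small}, $|f_\eta^{(k)}|\leq C\xi^{J-k-3/2}$ for $k\leq J-1$, uniformly in $\eta$. These bounds are integrable on $(0,2)$, and the corresponding $v^{(k)}$ are bounded. Hence the terms with $k<J$ in \eqref{pair} stay bounded as $\eta\to0$. By the claim, so does $\int v^{(J)}f_\eta^{(J)}$. Replacing $v^{(J)}$ by
\[
(\theta w)^{(J)}=(\xi+\eta)f_\eta^{(J)}+Jf_\eta^{(J-1)}
\]
changes the integrand only on $[1,2]$, and the integral by a bounded amount. Since $\int f_\eta^{(J-1)}f_\eta^{(J)}=0$, we obtain $\int_0^\infty(\xi+\eta)(f_\eta^{(J)})^2\leq C$. Fatou's lemma gives
\begin{equation}
\int_0^1\xi\,\big(f^{(J)}\big)^2d\xi<\infty,\qquad f=w/\xi. \label{weighted}
\end{equation}

The zeros of $f$ accumulate at $0$, so $f^{(J-1)}$ has zeros $\xi_i\downarrow0$. Put $g_i(y)=\xi_i^{1-J}f(\xi_iy)$. By \eqref{weighted},
\[
\ep_i^2:=\int_0^2y\,\big(g_i^{(J)}\big)^2dy=\int_0^{2\xi_i}\xi\,\big(f^{(J)}\big)^2d\xi\longrightarrow0 .
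\]
Since $g_i^{(J-1)}(1)=0$, the Cauchy-Schwarz inequality gives $|g_i^{(J-1)}(y)|\leq\ep_i|\log y|^{1/2}$ on $(0,2)$. The lower derivatives of $g_i$ vanish at $0^+$ by \eqref{small}. Integrating from $0$, we conclude that
\[
w_i(y):=\xi_i^{-J}w(\xi_iy)=y\,g_i(y)\longrightarrow0\quad\text{in } H^J(1,2).
\]
Now test \eqref{F0} with $\xi_i^{-1}\varphi(\xi/\xi_i)$, where $\varphi\in C_c^\infty(1,2)$ has integral one. A term $\partial^j(w^{(k)})^2$ with $0\leq j\leq2(J-k)$ contributes
\[
(-1)^j\,\xi_i^{2(J-k)-j}\int\big(w_i^{(k)}\big)^2\varphi^{(j)}dy\longrightarrow0 .
\]
Only $\frac12(bv^2-c^2)$ survives in the limit, giving $(b-1)c^2=0$. This is a contradiction.
\end{proof}

It remains to exclude waves with several crests. We use the following classical facts on splines \cite{SW,KZ}; see also \cite[Chapter 4]{Schumaker}. Let $t_1\leq\dots\leq t_d$ be knots, with no value repeated more than $J$ times, and put $t_i=+\infty$ for $i>d$. Let $\Sigma(t_1,\dots,t_d)$ be the $d$-dimensional span of the functions $(\xi-q)_+^{J-1-k}$, where $q$ is a knot and $k\geq0$ is less than its multiplicity.
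\begin{enumerate}
\item[(A)] For a suitable basis $\sigma_1,\dots,\sigma_d$, one has $\det[\sigma_j(x_i)]\geq0$ whenever $x_1<\dots<x_d$ are not knots.
\item[(B)] Let $x_1\leq\dots\leq x_d$ be different from the knots, with no value occurring more than twice, and let $t_i<x_i<t_{i+J}$ for all $i$. Then only the zero spline vanishes at all the $x_i$, counted with multiplicity.
\end{enumerate}
The proof below writes a Pfaffian as an integral of determinants of one sign. This device goes back to Schoenberg \cite{Schoenberg} and de Bruijn \cite{dB}.

\medskip
\noindent\textbf{Lemma 5.} Let $q_1<\dots<q_N$, and let $1\leq d_i\leq J$ be integers with even sum $2l$. Let $M$ be the span of the $\delta^{(k)}(\xi-q_i)$ with $0\leq k<d_i$. If $\mu\in M$ and $u=G*\mu$ satisfies
\begin{equation}
u^{(k)}(q_i^+)+u^{(k)}(q_i^-)=0,\qquad 1\leq k\leq d_i,\quad 1\leq i\leq N, \label{kernel}
\end{equation}
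then $\mu=0$.

\begin{proof}
List the $q_i$ with multiplicities $d_i$ as $t_1\leq\dots\leq t_{2l}$. Put $E(\xi)=\xi_+^{J-1}\e^{-\xi}/(J-1)!$, so that $G=E*E(-\,\cdot)$. For $\nu\in M$ let $h_\nu=E*\nu$. The map $\nu\mapsto\e^\xi h_\nu$ identifies $M$ with $\Sigma=\Sigma(t_1,\dots,t_{2l})$. Define a bilinear form on $M$ by
\[
\Omega(\nu,\lambda)=\int h_\nu\,dh_\lambda ,
\]
where $h_\nu$ takes the mean of its one-sided limits at a jump. By the product rule for functions of bounded variation, $\Omega$ is skew. For an even mollifier $\rho_\ep$,
\[
\Omega(\nu,\mu)=\lim_{\ep\to0}\int(\rho_\ep*h_\nu)\,dh_\mu=\lim_{\ep\to0}\langle\nu,\rho_\ep*u'\rangle .
\]
The function $u$ is piecewise smooth and lies in $H^J$, so the last limit vanishes by \eqref{kernel}. It therefore suffices to show that $\Omega$ is nondegenerate.

For $\sigma,\tau\in\Sigma$ define
\[
\Omega_y(\sigma,\tau)=\begin{cases}\sigma(y)\tau'(y)-\sigma'(y)\tau(y),& y\text{ not a knot},\\
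\sigma(y^-)\tau(y^+)-\sigma(y^+)\tau(y^-),& y\text{ a knot}.\end{cases}
\]
Antisymmetrizing the definition of $\Omega$ gives $2\Omega=\int\Omega_y\,d\pi(y)$, where $d\pi=\e^{-2y}(dy+\sum_i\delta_{q_i})$. Hence its top exterior power is
\begin{equation}
(2\Omega)^{\wedge l}=\int\Omega_{y_1}\wedge\dots\wedge\Omega_{y_l}\,d\pi(y_1)\cdots d\pi(y_l). \label{pf}
\end{equation}
Let $e_y$ denote evaluation at $y$. Each $\Omega_y$ is a limit of positive multiples of $e_{y-\eta}\wedge e_{y+\eta}$ as $\eta\downarrow0$. Two-forms commute, and $\Omega_y\wedge\Omega_y=0$. By (A), the integrand in \eqref{pf} is thus a nonnegative multiple of a fixed volume form. We must show that it is nonzero on a set of positive measure.

Fix a small $\eta>0$. For $k=1,\dots,l$, take $y_k=t_{2k}$ if $t_{2k}=t_{2k+J-1}$. Otherwise let $y_k$ be any point of $(t_{2k}+k\eta,\,t_{2k}+(k+1)\eta)$. These tuples are increasing and form a set of positive $\pi^{\otimes l}$ measure. Suppose that $\sigma\in\Sigma$ is annihilated by the $2l$ functionals occurring in $\Omega_{y_1},\dots,\Omega_{y_l}$. We show that $\sigma=0$.

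If no $y_k$ is a knot, then $t_{2k}<y_k<t_{2k+J-1}$ for every $k$, and (B) applies with $x_{2k-1}=x_{2k}=y_k$.

Otherwise let $y_k=q$ be the first that is a knot. It has multiplicity $J$, and $t_{2k-1}<q$. To the left of $q$, the spline $\sigma$ agrees with an element of $\Sigma(t_1,\dots,t_{2k-1})$ that has double zeros at $y_1,\dots,y_{k-1}$ and a zero at $q$. This element is zero by (B). The condition $\sigma(q^+)=0$ then removes the term $(\xi-q)_+^0$. Hence $\sigma\in\Sigma(t_{2k+1},\dots,t_{2l})$, and we repeat the argument with $y_{k+1},\dots,y_l$.

The $2l$ functionals are therefore independent. Thus \eqref{pf} is nonzero and $\Omega$ is nondegenerate.
\end{proof}

\begin{proof}[Proof of Theorem 2]
The listed functions are solitary waves by Theorem 1. Conversely, let $v$ be a solitary wave. By Lemmas 3 and 4, $m\neq0$ has finite support $q_1<\dots<q_N$, contained in $Z$. By \eqref{flat}, $v=G*m$ satisfies \eqref{kernel} with $d_i=K_{q_i}+1$. Lemma 5 shows that $\sum d_i$ is odd.

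Suppose that $N\geq2$. Since $v(q_1)=v(q_2)=c$, there is a point $t\in(q_1,q_2)$ with $v'(t)=0$. Adjoin $t$ to the knots with multiplicity one. Condition \eqref{kernel} still holds, and the total multiplicity is now even. Lemma 5 gives $m=0$, a contradiction.

Thus $N=1$, and $K_{q_1}=2r\leq J-1$ is even. Translate $q_1$ to $0$ and put $u=v-c\phi_r\in H^J$. The distribution $Lu$ is supported at $0$ and has order at most $2r$. By \eqref{flat} and Lemma 2, $u^{(k)}(0)=0$ for $k\leq2r$. Hence $\sum_k\binom Jk\|u^{(k)}\|_2^2=\langle Lu,u\rangle=0$, and $v=c\phi_r$. Finally, a critical point $t\neq0$ could be adjoined as above, so none exists.
\end{proof}

\section{Solitary waves for $b<J+\frac12$}

We now prove Theorem 3. If $b=r+\frac12$ with $2\leq2r\leq J-1$, it follows from Theorem 1(iii) and (iv) with $s=1$. We may therefore assume that
\begin{equation}
b<J+\tfrac12,\qquad b\notin\{\tfrac32,\tfrac52,\dots\}. \label{brange}
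\end{equation}
The construction spreads the point momentum of the pulson over a short interval $[-\ep,\ep]$. In the variable $y=\xi/\ep$, define the Hilbert spaces
\begin{align*}
X&=\{\mu\in H^{-J}(\R):\ \mu\text{ even},\ \operatorname{supp}\mu\subset[-1,1],\ (1-y^2)\mu'\in H^{-J}\},\\
Y&=\{f\in H^{-J}(\R):\ f\text{ odd},\ \operatorname{supp}f\subset[-1,1]\},
\end{align*}
where $X$ has the graph norm. Let
\[
T\mu=(1-y^2)\mu'-2by\mu,\qquad X_0=\{\mu\in X:\langle\mu,1\rangle=0\}.
\]

\noindent\textbf{Lemma 6.} Under \eqref{brange}, there is $\mu_*\in X$ with $T\mu_*=0$ and $\langle\mu_*,1\rangle=1$. The map $T:X_0\to Y$ is an isomorphism.

\begin{proof}
The distributions $\chi_+^a(z)=z_+^a/\Gamma(a+1)$ extend to an entire function of $a$. They satisfy $(\chi_+^a)'=\chi_+^{a-1}$ and $z\chi_+^{a-1}=a\chi_+^a$ \cite[Section 3.2]{Hormander}. Hence $T$ annihilates $\chi_+^{-b}(1-y^2)$. This distribution belongs to $X$, because $\chi_+^{-b}=\partial^J\chi_+^{J-b}$ and $J-b>-\frac12$. By the beta integral and analytic continuation,
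\[
\langle\chi_+^{-b}(1-y^2),1\rangle=\frac{\sqrt\pi}{\Gamma(\frac32-b)}\neq0 .
\]
Normalization gives $\mu_*$. It remains to show that $T:X\to Y$ is onto and has a one-dimensional kernel.

On $y<1$, put $z=1+y$ and write
\[
(1-y)^b\mu=\partial^Ju,\qquad (1-y)^{b-1}f=\partial^Jh,
\]
where $u,h\in L^2_\loc(-\infty,2)$ vanish for $z<0$. The equation $T\mu=f$ on $y<1$ is then equivalent to
\begin{equation}
zu'+(b-J)u=h. \label{euler}
\end{equation}
If $h=0$, then $u=Cz_+^{J-b}$. An even distribution is determined by its restriction to $y<1$, so the kernel has dimension one.

For general $h$, take $u=z^{J-b}\int_1^zt^{b-J-1}h(t)\,dt$ for $0<z<2$. Since $J-b>-\frac12$, Hardy's inequality gives $u\in L^2(0,1)$. Then $(zu)'\in L^2(0,1)$, so $zu$ has a limit at $0^+$. This limit is zero because $u\in L^2$. Thus \eqref{euler} also holds across $z=0$, and we have solved $T\mu=f$ on $y<1$. On $(-1,1)$, the distribution $((1-y^2)^b\mu)'=(1-y^2)^{b-1}f$ is odd, so $\mu$ is even there. Its even extension belongs to $X$ and solves $T\mu=f$ on $\R$.
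\end{proof}

For $\mu\in X$ and $0<\ep\leq1$, put
\begin{equation}
m(\xi)=\ep^{-1}\mu(\xi/\ep),\qquad v=G*m\in H^J(\R),\qquad c=v(\ep). \label{scale}
\end{equation}
The speed will be normalized at the end. Let $\kappa=-G''(0)/2>0$.

\medskip
\noindent\textbf{Lemma 7.} For \eqref{scale}, the residual $F(v)'$, written in the variable $y$, equals
\[
\kappa\langle\mu,1\rangle T\mu+\ep\,Q_\ep(\mu).
\]
Here $Q_\ep:X\to Y$ is quadratic, and $\|Q_\ep(\mu)\|_Y\leq C\|\mu\|_X^2$ with $C$ independent of $\ep$.

\begin{proof}
Since $LG=\delta$ and $G$ is even, there are even entire functions $A,B$ such that
\[
G(\xi)=G(0)-\kappa\xi^2+\gamma|\xi|^{2J-1}+\xi^4A(\xi)+|\xi|^{2J+1}B(\xi),\qquad\gamma=\frac{(-1)^J}{2\,(2J-1)!}.
\]
The function $R_\ep(y)=y^4A(\ep y)+\ep^{2J-3}|y|^{2J+1}B(\ep y)$ is bounded in $H^{2J+1}_\loc$, uniformly in $\ep$. Let $U$ and $V$ be the even functions obtained from $\gamma|y|^{2J-1}*\mu$ and $R_\ep*\mu$ by subtracting their values at $y=1$. Then
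\begin{equation}
W(y):=\frac{v(\ep y)-c}{\ep^2}=\kappa\langle\mu,1\rangle(1-y^2)+\ep^{2J-3}U+\ep^2V. \label{W}
\end{equation}
Moreover,
\[
U^{(2J)}=(-1)^J\mu,\qquad \|U\|_{H^J(-3,3)}+\|V\|_{C^{J+1}[-3,3]}\leq C\|\mu\|_{H^{-J}}.
\]
For smooth $\mu$ the residual is $W\mu'+bW'\mu$. By the Leibniz rule and $2U^{(J)}U^{(J+1)}=\partial(U^{(J)})^2$, it equals
\begin{equation}
\kappa\langle\mu,1\rangle T\mu+\ep^{2J-3}\sum_{j=0}^J\beta_j\,\partial^{J+1-j}\big(U^{(j)}U^{(J)}\big)+\ep^2(V\mu'+bV'\mu), \label{three}
\end{equation}
with constants $\beta_j$ depending only on $J$ and $b$. Both \eqref{three} and $F(v)'$ converge in distributions when $\mu$ is approximated by its mollifications. Hence they agree for all $\mu\in X$. The residual is odd and supported in $[-1,1]$. Since $2J-3\geq1$, it suffices to bound the last two terms of \eqref{three} in $H^{-J}(-2,2)$.

Since $V(\pm1)=0$, the functions $V/(1-y^2)$ and $V'$ are bounded in $C^J$ by $C\|\mu\|_X$. They are multipliers on $H^{-J}$, which bounds $V\mu'+bV'\mu$.

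For $1\leq j\leq J-1$, the product $U^{(j)}U^{(J)}$ is in $L^2$ and is differentiated at most $J$ times. For $j=J$ we have $(U^{(J)})^2\in L^1$, whose derivative lies in $H^{-2}\subset H^{-J}$. These terms are bounded by $C\|\mu\|_X^2$.

For $j=0$ we need an $H^1$ bound on $UU^{(J)}$. Put $\psi=(1-y^2)U^{(J)}$. Its $(J+1)$th derivative is $(-1)^J(1-y^2)\mu'$ plus polynomial multiples of $U^{(2J)}$ and $U^{(2J-1)}$. Hence $\|\psi\|_{H^1(-2,2)}\leq C\|\mu\|_X$. Since $U\in C^1$ and $U(\pm1)=0$, the function $a=U/(1-y^2)$ is continuous and bounded by $C\|\mu\|_X$ on $[-2,2]$. Thus $UU^{(J)}=a\psi$ is continuous, and away from $\pm1$,
\[
(a\psi)'=a\psi'+(U'+2ya)\,U^{(J)}.
\]
The right side is in $L^2$, so $\|UU^{(J)}\|_{H^1(-2,2)}\leq C\|\mu\|_X^2$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Put $\mu=\mu_*+\nu$ with $\nu\in X_0$. By Lemmas 6 and 7, $v$ is a weak solution if
\[
\nu=-\ep\,\kappa^{-1}\,T^{-1}Q_\ep(\mu_*+\nu).
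\]
By polarization, the symmetric bilinear map associated with $Q_\ep$ is bounded uniformly in $\ep$. For small $\ep$ the right side is therefore a contraction of the unit ball of $X_0$. Let $v_\ep$, with speed $c_\ep$, be the solution given by its fixed point.

The expansion of $G$ gives $c_\ep=G(0)+O(\ep^2)>0$. By \eqref{W}, $W=\kappa(1-y^2)+O(\ep)$ in $C^1[-1,1]$, and $W(\pm1)=0$. Hence $W>0$ on $(-1,1)$ for small $\ep$. The equation is invariant under $(v,c)\mapsto(\lambda v,\lambda c)$. For any prescribed $c\neq0$, the function $cv_\ep/c_\ep$ is thus an even solitary wave of speed $c$. The first positive point at which it equals $c$ is $\ep$, so these waves are distinct. Distinct even functions in $L^2(\R)$ are not translates of each other.
\end{proof}

Two cases are elementary and illustrate the construction. For $b=0$ the momentum is constant on $[-\ep,\ep]$, and for $b=1$ it consists of two equal point masses at $\pm\ep$.

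\section{Summary and discussions}

The conjectures of \cite{ZYKL} are decided for all $J$. The $b$-independent peakon exists in the generalized sense and has the closed form \eqref{peakon}. Away from the resonances \eqref{res}, the conjectured $(J-2)$-parameter family of pseudo-peakons reduces to the profiles $c\phi_0,\dots,c\phi_{J-2}$. The conjectured $b$-dependent peakons do not exist, since the height at the crest must equal the speed.

For $b\geq J+\frac12$, the profiles with $2r\leq J-1$ account for every solitary wave. For example, $c(1+|\xi|)\e^{-|\xi|}$ is the only solitary wave of speed $c$ for $J=2$, $b=3$, up to translation. By contrast, there is a continuum of solitary waves for $b=2$ and every $J\geq2$, and for $b=3$ and every $J\geq3$.

The following questions are not answered here.

\textit{Exceptional values:} Theorem 3 leaves open the $\lfloor J/2\rfloor$ values of $b$ for which $2b$ is an odd integer in $(J,2J)$. At these values the distribution $\chi_+^{-b}(1-y^2)$ has zero mass.

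\textit{Waves below the threshold:} For $b<J+\frac12$ we have constructed families of solitary waves, but have not classified all of them.

\textit{Stability and interactions:} The momentum of $\phi_r$ is not a measure when $r\geq1$. The stability and collisions of these waves therefore lie outside the methods based on a momentum of one sign.

\end{document}
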